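\documentclass{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\AEx}{AE}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}

\begin{document}

\title{Every Polish group embeds in the isometry group of the $p$-Gurarij space}
\author{Claude}
\date{Autonomous unpublished manuscript}

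\keywords{Quasi-Banach space; $p$-Gurarij space; Kat\v{e}tov function; Arens-Eells $p$-space; universal Polish group}
\subjclass[2020]{46A16; 46B04; 22A05}

\begin{abstract}
  For $0<p<1$, and over either the real or the complex field, we show that every separable $p$-Banach space sits inside the $p$-Gurarij space in such a way that its linear isometries extend, continuously and compatibly with composition.
  The linear isometry group of the $p$-Gurarij space is therefore a universal Polish group.
  This was known for $p=1$, by arguments which rest on duality.
  We replace duality with a lemma on merging point masses along a tree.
\end{abstract}

\maketitle

\section*{Introduction}

Fix $0<p\leq 1$ and a field $\bK\in\{\bR,\bC\}$.
A \emph{$p$-norm} on a $\bK$-vector space is a positive definite, absolutely homogeneous function satisfying $\|x+y\|^p\leq\|x\|^p+\|y\|^p$, and a \emph{$p$-Banach space} is a $p$-normed space which is complete for the distance $\|x-y\|^p$.
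By the Aoki-Rolewicz theorem, every quasi-Banach space is isomorphic to a $p$-Banach space for some $p$.
We write $\Iso_L(E)$ for the group of surjective linear isometries of $E$, with the topology of pointwise convergence.
When $E$ is a separable $p$-Banach space this is a Polish group.

A Polish group is \emph{universal} if it contains every Polish group as a closed subgroup, up to topological isomorphism.
Uspenskij \cite{Usp90} proved that the isometry group of the Urysohn space is universal, using Kat\v{e}tov's description \cite{Kat88} of that space as the limit of a tower of canonical extensions.
Ben Yaacov \cite{BY14} proved the same for the linear isometry group of the real Gurarij space, and Lupini \cite{Lup16} for the complex Gurarij space and for its noncommutative analogues.
Among $p$-Banach spaces, the role of the Gurarij space is played by the \emph{$p$-Gurarij space} $\bG_p$ (Definition~\ref{dfn:Gurarij}).
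It goes back to Kalton \cite{Kal77}, and was shown to be unique and isometrically universal by Cabello S\'anchez, Garbuli\'nska-W\k{e}grzyn and Kubi\'s \cite{CGK14}.
Whether $\Iso_L(\bG_p)$ is universal has, to our knowledge, remained open for every $p<1$.
We prove that it is, for all $p$ and for both fields.
More precisely, every separable $p$-Banach space $E$ embeds in $\bG_p$ together with its whole group $\Iso_L(E)$ (Theorem~\ref{thm:Main}).

The difficulty is the following.
In order to enlarge $E$ without losing any isometry, one adjoins a new vector $x_\xi$ for each member $\xi$ of an invariant family of one-point extensions.
For the group to act continuously on the result, $x_\xi$ must be close to $x_\eta$ whenever $\xi$ is close to $\eta$.
These constraints create many new ways of decomposing a vector of $E$, and one has to show that none of them lowers its norm.
For $p=1$ this is settled by norming functionals, and the constructions of both \cite{BY14} and \cite{Lup16} depend on having enough of them.
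For $p<1$ there may be none, and $\bG_p$ itself has trivial dual.
(Viewing a line as the diagonal of $\ell_p^2$, one sees that each unit vector of $\bG_p$ is a sum of two vectors of norm close to $2^{-1/p}<1/2$.)
Nor does the problem reduce to one about two extensions at a time.
Indeed, in the Arens-Eells $p$-spaces of Albiac and Kalton \cite{AK09}, adding points to the underlying metric space can lower the norm of a vector which does not involve them \cite{AACD20}.

We argue instead with the decompositions themselves.
The coefficients of the $x_\xi$ are regarded as masses, which are to be gathered at a single point, each mass being moved whole.
Over the reals, concavity of $|t|^p$ shows that this is as cheap as any other way of transporting them.
Over the complex numbers that is false.
Nevertheless, treating the real and the imaginary parts one after the other yields an inequality with an error term, which is small enough to be absorbed into the definition of the norm.

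The general scheme, namely convex Kat\v{e}tov functions, an Arens-Eells space relative to a subspace, and a tower of such spaces, is that of \cite{BY14}.
Section~\ref{sec:Katetov} isolates a separable family of one-point extensions on which $\Iso_L(E)$ acts continuously.
Section~\ref{sec:AE} contains the merging lemma and the construction of a $p$-Banach space realising all these extensions at once.
The tower is built in Section~\ref{sec:Main}.

\section{$p$-convex Kat\v{e}tov functions}
\label{sec:Katetov}

\begin{ntn}
  We put $[x]=\|x\|^p$ for a vector $x$, and $[t]=|t|^p$ for a scalar $t$.
  A \emph{gauge} on a vector space is a subadditive function $N$ with values in $[0,\infty)$ such that $N(tx)=[t]N(x)$.
  Thus gauges are the $p$-th powers of $p$-seminorms.
\end{ntn}

\begin{dfn}
  Let $E$ be a $p$-normed space and $\xi\colon E\to[0,\infty)$.
  On $E\oplus\bK x$ set
  \[
    [tx-a]_\xi=[t]\,\xi(a/t)\quad(t\neq0),\qquad [0x-a]_\xi=[a].
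  \]
  We call $\xi$ a \emph{$p$-convex Kat\v{e}tov function} if $[\,\cdot\,]_\xi$ is a gauge.
  The set of these functions is denoted by $K_p(E)$, and we equip it with the supremum distance $d$.
\end{dfn}

Every gauge $N$ on $E\oplus\bK x$ which extends that of $E$ arises in this way, from $\xi(a)=N(x-a)$.
For $\xi,\eta\in K_p(E)$, subadditivity gives $|\xi(a)-[a]|\leq\xi(0)$, so that
\begin{equation}
  \label{eq:Bounded}
  d(\xi,\eta)\leq\xi(0)+\eta(0).
\end{equation}
It is also immediate from the definition that
\begin{equation}
  \label{eq:Move}
  [tx-a]_\eta\leq[tx-a]_\xi+[t]\,d(\xi,\eta)\qquad(t\in\bK,\ a\in E).
\end{equation}
The group $\Iso_L(E)$ acts isometrically on $K_p(E)$ by $g\xi=\xi\circ g^{-1}$.

We shall only use functions determined by finitely many inequalities $[x-a_i]\leq r_i$.
In order that the function depend continuously on these data, we require the inequalities to be consistent with some room to spare.

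\begin{dfn}
  Let $\sigma>0$.
  A \emph{datum with margin $\sigma$} in $E$ is a non-empty finite family $D=(a_i,r_i)_{1\leq i\leq n}$, where $a_i\in E$ and $r_i\geq\sigma$, such that
  \[
    \Bigl[\sum\lambda_ia_i\Bigr]\leq\sum[\lambda_i](r_i-\sigma)\qquad\text{whenever }\sum\lambda_i=0.
  \]
  For such a datum we define
  \begin{equation}
    \label{eq:XiD}
    \xi_D(b)=\inf\Bigl\{\Bigl[b-\sum\lambda_ia_i\Bigr]+\sum[\lambda_i]r_i\ :\ \sum\lambda_i=1\Bigr\}.
  \end{equation}
  We let $K_{p,0}(E)$ be the set of all functions $\xi_D$, where $D$ is a datum with some positive margin, which satisfy $\xi_D(0)\leq2$.
\end{dfn}

\begin{lem}
  \label{lem:Datum}
  Let $E$ be a $p$-normed space.
  \begin{enumerate}
  \item If $D$ is a datum with margin $\sigma$, then $\xi_D\in K_p(E)$.
  \item If $D=(a_i,r_i)_{i\leq n}$ and $D'=(a_i',r_i')_{i\leq n}$ both have margin $\sigma$, and $r_1,r_1'\leq R$, then
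    \[
      d(\xi_D,\xi_{D'})\leq\frac{2R}{\sigma}\,\max_i\bigl([a_i-a_i']+|r_i-r_i'|\bigr).
    \]
  \item The set $K_{p,0}(E)$ is non-empty, has diameter at most $4$, and is invariant under $\Iso_L(E)$.
    For each $\xi\in K_{p,0}(E)$ the map $g\mapsto g\xi$ is continuous.
    If $E$ is separable, then so is $K_{p,0}(E)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For (i), define $N(tx-b)$ by the right hand side of \eqref{eq:XiD}, with the constraint $\sum\lambda_i=t$ in place of $\sum\lambda_i=1$.
  This is a gauge on $E\oplus\bK x$, and $N(x-b)=\xi_D(b)$.
  Taking $\lambda=0$ shows that $N(-b)\leq[b]$.
  Conversely, if $\sum\lambda_i=0$, then $[b]\leq[b-\sum\lambda_ia_i]+\sum[\lambda_i]r_i$ by the definition of a datum.
  So $N$ extends the gauge of $E$.

  For (ii), suppose that $\sum\lambda_i=1$.
  Applying the definition of a datum to $(\lambda_1-1,\lambda_2,\dots,\lambda_n)$, we get
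  \[
    \Bigl[\sum\lambda_ia_i-a_1\Bigr]\leq\sum[\lambda_i](r_i-\sigma)+r_1.
  \]
  Hence the expression minimised in \eqref{eq:XiD} is at least $[b-a_1]-r_1+\sigma\sum[\lambda_i]$.
  At $\lambda=(1,0,\dots,0)$ it equals $[b-a_1]+r_1$.
  Consequently, for every $b$, the infimum may be restricted to those $\lambda$ with $\sum[\lambda_i]\leq2R/\sigma$, and the same holds for $D'$.
  For such $\lambda$ the two expressions differ by no more than the stated bound.

  For (iii), the datum consisting of the single pair $(0,1)$ shows that $K_{p,0}(E)$ is non-empty, and the bound on the diameter is \eqref{eq:Bounded}.
  If $g\in\Iso_L(E)$, then $gD=(ga_i,r_i)_{i\leq n}$ has the same margin as $D$, and $g\xi_D=\xi_{gD}$.
  This gives invariance, and continuity follows from (ii).
  Again by (ii), $K_{p,0}(E)$ is a countable union of Lipschitz images of subsets of the spaces $(E\times\bR)^n$, whence the last assertion.
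\end{proof}

These functions suffice to approximate any one-point extension of a finite-dimensional subspace.

\begin{lem}
  \label{lem:Approx}
  Let $F$ be a finite-dimensional subspace of $E$, and let $F\oplus\bK v$ be a $p$-normed space extending $F$, with $[v]=1$.
  Then for every $\varepsilon>0$ there is $\xi\in K_{p,0}(E)$ such that
  \[
    [v-b]\leq\xi(b)\leq(1+\varepsilon)[v-b]\qquad\text{for all }b\in F.
  \]
\end{lem}
\begin{proof}
  Since $F$ is closed in $F\oplus\bK v$, the number $\rho=\inf_{b\in F}[v-b]$ is positive.
  Choose $0<\sigma\leq1$ with $3\sigma\leq\varepsilon\rho$, and $R>1$ with $3/(R-1)\leq\varepsilon$.
  By compactness there are $a_1=0,a_2,\dots,a_n\in F$ such that every $b\in F$ with $[b]\leq R$ satisfies $[b-a_i]\leq\sigma$ for some $i$.
  Put $r_i=[v-a_i]+\sigma$.
  When $\sum\lambda_i=0$ we have $\sum\lambda_ia_i=-\sum\lambda_i(v-a_i)$, so $D=(a_i,r_i)_{i\leq n}$ is a datum with margin $\sigma$.
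  Let $\xi=\xi_D$.
  Then $\xi(0)\leq r_1\leq2$, so $\xi\in K_{p,0}(E)$.

  Let $b\in F$.
  If $\sum\lambda_i=1$, then $v-b=\sum\lambda_i(v-a_i)-(b-\sum\lambda_ia_i)$, whence $[v-b]\leq\xi(b)$.
  If $[b]\leq R$, then for a suitable $i$ we have $\xi(b)\leq[b-a_i]+r_i\leq[v-b]+3\sigma$, and $3\sigma\leq\varepsilon[v-b]$.
  If $[b]>R$, then $\xi(b)\leq[b]+2\leq[v-b]+3$, and $3\leq\varepsilon(R-1)\leq\varepsilon[v-b]$.
\end{proof}

\section{The Arens-Eells $p$-space over a $p$-Banach space}
\label{sec:AE}

We begin with the combinatorial part of the argument, which involves only a finite metric space.

\begin{dfn}
  Let $(Y,d)$ be a finite metric space with a base point $o$, and let $Y_*=Y\setminus\{o\}$.
  A \emph{configuration} is a vector $c\in\bK^{Y_*}$, and we call $c_y$ the \emph{mass} at $y$.
  Let $(\delta_y)_{y\in Y_*}$ be the standard basis, and let $\delta_o=0$.
  We put
  \[
    W(c)=\sum_{y\in Y_*}[c_y],\qquad
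    \Phi(c)=\inf\Bigl\{\sum_k[b_k]\,d(y_k,y_k')\ :\ c=\sum_kb_k(\delta_{y_k}-\delta_{y_k'})\Bigr\},
  \]
  where the sums over $k$ are finite, $b_k\in\bK$ and $y_k,y_k'\in Y$.
  The \emph{move} from $y\in Y_*$ to $y'\in Y\setminus\{y\}$ replaces $c$ with $c-c_y(\delta_y-\delta_{y'})$.
  Its \emph{price} is $[c_y]\,d(y,y')$.
\end{dfn}

So a move carries the entire mass at $y$ over to $y'$, and mass which reaches $o$ disappears.
Suppose that a sequence of moves of total price $P$ takes $c$ to $c'$.
By subadditivity,
\begin{equation}
  \label{eq:Monotone}
  W(c')\leq W(c),\qquad W(\re c')\leq W(\re c),\qquad\Phi(c')\leq\Phi(c)+P.
\end{equation}

Given a tree $T$ with vertex set $Y$, rooted at $o$, and given $y\in Y_*$, we write $y^+$ for the parent of $y$, and $T_y$ for the set consisting of $y$ and its descendants.
The absence of cycles in optimal networks with concave costs is classical (see Xia \cite{Xia03}), and the resulting formula for the norm of an Arens-Eells $p$-space is found in C\'uth and Raunig \cite{CR24}.
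We include the short proof, in the form which we need.

\begin{fct}
  \label{fct:Tree}
  For every configuration $c$ there is a tree $T$ on $Y$ such that, with $f_y=\sum_{z\in T_y}\re c_z$,
  \[
    \sum_{y\in Y_*}[f_y]\,d(y,y^+)\leq\Phi(c).
  \]
\end{fct}
\begin{proof}
  There are only finitely many trees, so it is enough to find one for each representation $c=\sum b_k(\delta_{y_k}-\delta_{y_k'})$, with the cost $\sum[b_k]\,d(y_k,y_k')$ of that representation on the right hand side.
  Replacing each $b_k$ with its real part gives a representation of $\re c$, at no greater cost.
  Discard the terms which vanish, and regard the others as the edges of a multigraph on $Y$.

  Suppose that this multigraph contains a cycle.
  After changing the signs of some $b_k$, we may assume that the cycle is consistently oriented.
  Adding a real number $s$ to every $b_k$ on the cycle then leaves the represented vector unchanged.
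  As a function of $s$, the cost is concave between any two consecutive points $-b_k$, and increases as $s$ moves away from all of them.
  Its minimum is therefore attained at some $s=-b_k$, and this choice removes an edge.

  After finitely many such steps we are left with a forest.
  Complete it to a tree $T$ on $Y$ by edges with coefficient zero, so that $\re c=\sum_{y\in Y_*}b_y(\delta_y-\delta_{y^+})$.
  Summing the coordinates over $T_y$ shows that $b_y=f_y$.
\end{proof}

\begin{lem}
  \label{lem:Merge}
  Let $c$ be a configuration, and let $\Delta$ be an upper bound for the diameter of $Y$.
  \begin{enumerate}
  \item If $\bK=\bR$, then $c$ can be taken to $0$ by moves of total price at most $\Phi(c)$.
  \item For either field and every $M\geq1$, one can take $c$ to $0$ by moves of total price at most
    \[
      (M^2+2M)\,\Phi(c)+\frac{4\Delta}{M}\,W(c).
    \]
  \end{enumerate}
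\end{lem}
\begin{proof}
  Let $T$ and $f_y$ be as in Fact~\ref{fct:Tree}.
  We visit each point of $Y_*$ once, visiting children before their parent.

  For (i), on visiting $y$ we move its mass to $y^+$.
  The mass moved is $f_y$, so the total price is at most $\Phi(c)$.

  For (ii) we may assume, by (i), that $\bK=\bC$.
  Let $m_y$ be the mass found at $y$ when it is visited.
  If $[m_y]\leq M[f_y]$, we move this mass to $y^+$.
  Otherwise we leave it in place and say that $y$ is \emph{stuck}.
  The total price is at most $M\Phi(c)$.
  The resulting configuration $c'$ is supported on the set $S$ of stuck points, and $c'_y=m_y$ for $y\in S$.

  For $y\in S$, let $S_y$ be the set of stuck proper descendants $z$ of $y$ such that no stuck point lies strictly between $z$ and $y$.
  The mass $m_y$ is the sum of the original masses over $T_y\setminus\bigcup_{z\in S_y}T_z$, and the sets $T_z$ appearing here are disjoint.
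  Hence
  \[
    \re m_y=f_y-\sum_{z\in S_y}f_z.
  \]
  The sets $S_y$ are pairwise disjoint subsets of $S$, so
  \[
    W(\re c')\leq2\sum_{y\in S}[f_y]\leq\frac2M\sum_{y\in S}[m_y]=\frac2M\,W(c')\leq\frac2M\,W(c).
  \]

  Now apply the same procedure to $c'$, with imaginary parts in place of real parts; this amounts to applying it to $-ic'$.
  We obtain a configuration $c''$ with $W(\im c'')\leq\frac2MW(c')\leq\frac2MW(c)$.
  By \eqref{eq:Monotone}, the price is at most $M\Phi(c')\leq M(1+M)\Phi(c)$, and the real part has not got worse: $W(\re c'')\leq W(\re c')\leq\frac2MW(c)$.
  Therefore $W(c'')\leq\frac4MW(c)$.
  Finally, move each remaining mass directly to $o$, at a price of at most $\Delta W(c'')$.
  The three prices add up to the stated bound.
\end{proof}

\begin{rmk}
  Item (i) can fail over $\bC$.
  Let $Y=\{o,y,y'\}$, with all distances equal to $1$, and let $c=\omega\delta_y+\omega^2\delta_{y'}$, where $\omega=e^{2\pi i/3}$.
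  Any sequence of moves taking $c$ to $0$ has price at least $2$.
  On the other hand,
  \[
    c=\tfrac{\omega-1}{3}\,\delta_y+\tfrac{\omega^2-1}{3}\,\delta_{y'}+\tfrac{\omega-\omega^2}{3}\,(\delta_y-\delta_{y'}),
  \]
  so $\Phi(c)\leq3^{1-p/2}$, which is less than $2$ for $p\geq3/4$.
\end{rmk}

We can now adjoin a whole family of one-point extensions to $E$.

\begin{dfn}
  \label{dfn:AE}
  Let $E$ be a $p$-Banach space, let $X\subseteq K_p(E)$ be non-empty, and let $\varepsilon\geq0$ and $L\geq1$.
  Let $V=E\oplus\bigoplus_{\xi\in X}\bK x_\xi$ be the algebraic direct sum.
  A \emph{decomposition} of $w\in V$ is an expression
  \begin{equation}
    \label{eq:Decomposition}
    w=\sum_{\xi\in Y}(t_\xi x_\xi-a_\xi)+\sum_kb_k(x_{\eta_k}-x_{\eta_k'}),
  \end{equation}
  where $Y\subseteq X$ is finite, the second sum is finite, $t_\xi,b_k\in\bK$, $a_\xi\in E$ and $\eta_k,\eta_k'\in Y$.
  Its \emph{cost} is
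  \[
    \sum_{\xi\in Y}\bigl([t_\xi x-a_\xi]_\xi+\varepsilon[t_\xi]\bigr)+L\sum_k[b_k]\,d(\eta_k,\eta_k').
  \]
  The infimum $N(w)$ of these costs defines a gauge on $V$.
  We let $\AEx_p^{\varepsilon,L}(X,E)$ be the $p$-Banach space obtained by dividing $V$ by $\{N=0\}$ and completing.
  We use the same name for a vector of $V$ and for its image.
\end{dfn}

\begin{thm}
  \label{thm:AE}
  With the notation of Definition~\ref{dfn:AE}, assume one of the following.
  \begin{enumerate}
  \item $\bK=\bR$, $\varepsilon=0$ and $L=1$.
  \item $X$ has diameter at most $\Delta$, and for some $M\geq1$ we have $\varepsilon\geq4\Delta/M$ and $L\geq M^2+2M$.
  \end{enumerate}
  Then the natural map $E\to\AEx_p^{\varepsilon,L}(X,E)$ is isometric, and for all $\xi,\eta\in X$ and $a\in E$,
  \[
    \xi(a)\leq[x_\xi-a]\leq\xi(a)+\varepsilon,\qquad[x_\xi-x_\eta]\leq L\,d(\xi,\eta).
  \]
  In case \textnormal{(i)}, moreover, $\xi\mapsto x_\xi$ is an isometric embedding of $X$.
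\end{thm}
\begin{proof}
  The upper bounds, including $N(a)\leq[a]$ for $a\in E$, are given by decompositions with a single non-zero term.
  For the lower bounds, fix $o\in X$ and $w=tx_o-a$, with $t\in\bK$ and $a\in E$.
  We show that every decomposition \eqref{eq:Decomposition} of $w$ has cost at least $[tx-a]_o$.
  The cases $t=0$ and $t=1$ are then the desired inequalities.

  Adding a zero term if necessary, we may assume that $o\in Y$.
  We view $(Y,d)$ as a metric space with base point $o$, and consider the configuration $c=(t_\xi)_{\xi\in Y_*}$.
  For $\xi\in Y_*$, the coefficient of $x_\xi$ in $w$ is zero.
  Thus $c=-\sum_kb_k(\delta_{\eta_k}-\delta_{\eta_k'})$, and
  \[
    \Phi(c)\leq\sum_k[b_k]\,d(\eta_k,\eta_k').
  \]
  By Lemma~\ref{lem:Merge}, in either case, there is a sequence of moves taking $c$ to $0$ whose total price $P$ satisfies $P\leq L\Phi(c)+\varepsilon W(c)$.
  Setting $Q=\sum_{\xi\in Y}[t_\xi x-a_\xi]_\xi$, we see that the cost of the decomposition is at least $Q+P$.

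  We let these moves act on the family of pairs $(t_\xi,a_\xi)_{\xi\in Y}$.
  The move from $\xi$ to $\eta$ replaces $(t_\eta,a_\eta)$ with $(t_\eta+t_\xi,a_\eta+a_\xi)$, and $(t_\xi,a_\xi)$ with $(0,0)$.
  By subadditivity of $[\,\cdot\,]_\eta$ and \eqref{eq:Move},
  \[
    [(t_\eta+t_\xi)x-(a_\eta+a_\xi)]_\eta\leq[t_\eta x-a_\eta]_\eta+[t_\xi x-a_\xi]_\xi+[t_\xi]\,d(\xi,\eta).
  \]
  So each move increases the quantity $Q$ by at most its price.
  The sums $\sum t_\xi$ and $\sum a_\xi$ are unaffected by moves, and by \eqref{eq:Decomposition} they are equal to $t$ and $a$ respectively.

  Let $(t_\xi',a_\xi')_{\xi\in Y}$ be the final family.
  Then $t_\xi'=0$ for $\xi\neq o$, so $t_o'=t$, and
  \[
    [tx-a]_o\leq[t_o'x-a_o']_o+\sum_{\xi\in Y_*}[a_\xi']=\sum_{\xi\in Y}[t_\xi'x-a_\xi']_\xi\leq Q+P,
  \]
  as required.
  In case (i) we have shown that $[x_\xi-a]=\xi(a)$ for all $\xi$ and $a$.
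  Hence $[x_\xi-x_\eta]\geq\sup_a|\xi(a)-\eta(a)|=d(\xi,\eta)$, which proves the last assertion.
\end{proof}

\begin{cor}
  \label{cor:Step}
  Let $E$ be a separable $p$-Banach space and let $\varepsilon>0$.
  There are a separable $p$-Banach space $E^\varepsilon\supseteq E$ and a continuous homomorphism $\Theta\colon\Iso_L(E)\to\Iso_L(E^\varepsilon)$ with the following properties.
  \begin{enumerate}
  \item For every $g\in\Iso_L(E)$, the isometry $\Theta g$ extends $g$.
  \item For every $\xi\in K_{p,0}(E)$ there is $u\in E^\varepsilon$ with $\xi(a)\leq[u-a]\leq\xi(a)+\varepsilon$ for all $a\in E$.
  \end{enumerate}
\end{cor}
\begin{proof}
  Let $X=K_{p,0}(E)$, $M=\max(1,16/\varepsilon)$, $L=M^2+2M$, and $E^\varepsilon=\AEx_p^{\varepsilon,L}(X,E)$.
  By Lemma~\ref{lem:Datum}, Theorem~\ref{thm:AE} applies with $\Delta=4$.
  It shows that $E^\varepsilon$ extends $E$ and that $u=x_\xi$ satisfies (ii).
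  The space $E^\varepsilon$ is generated by $E$ and a Lipschitz image of $X$, so it is separable.

  An element $g\in\Iso_L(E)$ acts linearly on $V$ by $a\mapsto ga$ and $x_\xi\mapsto x_{g\xi}$.
  This action takes decompositions to decompositions of the same cost.
  It therefore induces a homomorphism $\Theta\colon\Iso_L(E)\to\Iso_L(E^\varepsilon)$ satisfying (i).
  The map $g\mapsto(\Theta g)w$ is continuous for $w\in E$.
  It is also continuous for $w=x_\xi$, by Lemma~\ref{lem:Datum} and the inequality $[x_{g\xi}-x_{h\xi}]\leq L\,d(g\xi,h\xi)$.
  These vectors span a dense subspace and each $\Theta g$ is an isometry, so $\Theta$ is continuous.
\end{proof}

\section{Main Theorem}
\label{sec:Main}

For $C\geq1$, we say that a linear map $\varphi$ between $p$-normed spaces is a \emph{$C$-embedding} if $C^{-1}[y]\leq[\varphi y]\leq C[y]$ for all $y$.

\begin{dfn}
  \label{dfn:Gurarij}
  A separable $p$-Banach space $U$ is a \emph{$p$-Gurarij space} if, for all finite-dimensional $p$-normed spaces $F\subseteq F'$ and every $C>1$, each linear isometric embedding $F\to U$ extends to a $C$-embedding $F'\to U$.
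\end{dfn}

\begin{fct}[\cite{CGK14}]
  \label{fct:Unique}
  For each $0<p\leq1$, any two $p$-Gurarij spaces over $\bK$ are linearly isometric.
\end{fct}

This is the space denoted by $\bG_p$.

\begin{dfn}
  \label{dfn:Tower}
  Let $E$ be a separable $p$-Banach space.
  Put $E_0=E$, and let $E_{n+1}$ be the extension of $E_n$ given by Corollary~\ref{cor:Step} with $\varepsilon=2^{-n}$.
  Let $E_{<\omega}=\bigcup_nE_n$, and let $E_\omega$ be its completion.
\end{dfn}

\begin{lem}
  \label{lem:Tower}
  For every separable $p$-Banach space $E$, the space $E_\omega$ is a $p$-Gurarij space.
\end{lem}
\begin{proof}
  It is a separable $p$-Banach space by construction.
  Let $F\subseteq F'$ be finite-dimensional $p$-normed spaces.
  We first show that if $C'>C\geq1$, then every $C$-embedding $\psi\colon F\to E_{<\omega}$ extends to a $C'$-embedding $F'\to E_{<\omega}$.
  By induction on the codimension, we may assume that $F$ is a hyperplane of $F'$.

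  For $y\in F'$ set
  \[
    N(y)=\inf_{f\in F}\bigl([\psi f]+C[y-f]\bigr).
  \]
  This is a gauge, and $C^{-1}[y]\leq N(y)\leq C[y]$.
  For $y,f\in F$ we have $[\psi f]+C[y-f]\geq[\psi f]+[\psi(y-f)]\geq[\psi y]$, so $N(y)=[\psi y]$ on $F$.
  We may therefore regard $(F',N)$ as an extension of $\psi F$.

  Pick $v\in F'\setminus F$ with $N(v)=1$, and let $\rho=\inf_{f\in F}N(v-f)>0$.
  Choose $\varepsilon>0$ with $(1+2\varepsilon)C\leq C'$, and then $n$ so large that $\psi F\subseteq E_n$ and $2^{-n}\leq\varepsilon\rho$.
  Lemma~\ref{lem:Approx} and Corollary~\ref{cor:Step}, both applied to $E_n$, give $u\in E_{n+1}$ such that, for all $f\in F$,
  \[
    N(v-f)\leq[u-\psi f]\leq(1+\varepsilon)N(v-f)+2^{-n}\leq(1+2\varepsilon)N(v-f).
  \]
  Let $\varphi$ be the linear extension of $\psi$ which sends $v$ to $u$.
  By homogeneity, $N(y)\leq[\varphi y]\leq(1+2\varepsilon)N(y)$ for all $y\in F'$, so $\varphi$ is a $C'$-embedding.

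  Now let $\psi\colon F\to E_\omega$ be a linear isometric embedding.
  Fix a linear projection $\pi\colon F'\to F$, and $A\geq1$ such that $[\pi y]\leq A[y]$ for all $y$.
  Let $0<\delta<1/2$.
  Perturbing the images of a basis of $F$, we find a linear map $\psi_0\colon F\to E_{<\omega}$ with $[\psi f-\psi_0f]\leq\delta[f]$ for all $f\in F$.
  It is a $(1-\delta)^{-1}$-embedding, so it extends to a $(1-2\delta)^{-1}$-embedding $\varphi_0\colon F'\to E_{<\omega}$.
  The map $\varphi=\varphi_0+(\psi-\psi_0)\pi$ extends $\psi$, and $[\varphi y-\varphi_0y]\leq A\delta[y]$ for all $y\in F'$.
  Given $C>1$, it is a $C$-embedding as soon as $\delta$ is small enough.
\end{proof}

The following terminology is adapted from Uspenskij \cite{Usp08}.

\begin{dfn}
  A linear isometric inclusion $E\subseteq U$ of $p$-Banach spaces is a \emph{$g$-embedding} if there is a continuous homomorphism $\Theta\colon\Iso_L(E)\to\Iso_L(U)$ such that $\Theta g$ extends $g$ for all $g\in\Iso_L(E)$.
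\end{dfn}

Restriction to $E$ is a continuous inverse of $\Theta$ on its image, so $\Theta$ is an embedding of topological groups.

\begin{fct}[Teleman \cite{Tel57}]
  \label{fct:Teleman}
  Every Polish group $H$ is topologically isomorphic to a subgroup of $\Iso_L(B)$ for some separable Banach space $B$ over $\bK$.
\end{fct}
\begin{proof}
  Let $\rho$ be a bounded, compatible, left-invariant metric on $H$.
  Let $B$ be the closed linear span in $\ell_\infty(H;\bK)$ of the functions $f_g=\rho(\,\cdot\,,g)$, for $g\in H$.
  Since $\|f_g-f_h\|=\rho(g,h)$, the space $B$ is separable.
  Left translation is a linear isometric action of $H$ on $B$, with $hf_g=f_{hg}$.
  It is continuous because $\|hf_g-h'f_g\|=\rho(hg,h'g)$, and taking $g=1$ in this formula shows that it is a topological embedding.
\end{proof}

\begin{thm}
  \label{thm:Main}
  Let $0<p\leq1$, and let the scalars be real or complex.
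  Every separable $p$-Banach space admits a $g$-embedding into $\bG_p$.
  The group $\Iso_L(\bG_p)$ is a universal Polish group.
\end{thm}
\begin{proof}
  Let $E$ be a separable $p$-Banach space.
  Composing the homomorphisms of Corollary~\ref{cor:Step}, we obtain continuous homomorphisms $\Theta_n\colon\Iso_L(E)\to\Iso_L(E_n)$, where $\Theta_0$ is the identity and $\Theta_{n+1}g$ extends $\Theta_ng$.
  The union of the $\Theta_ng$ extends to an element $\Theta g\in\Iso_L(E_\omega)$, and $\Theta$ is a homomorphism.
  The map $g\mapsto(\Theta g)w$ is continuous for each $w$ in the dense subspace $E_{<\omega}$, and hence for each $w\in E_\omega$.
  So $E\subseteq E_\omega$ is a $g$-embedding.
  By Lemma~\ref{lem:Tower} and Fact~\ref{fct:Unique}, $E_\omega$ is linearly isometric to $\bG_p$.

  Let $H$ be a Polish group, and let $B$ be as in Fact~\ref{fct:Teleman}.
  A norm is in particular a $p$-norm, so $B$ is a separable $p$-Banach space.
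  We thus have embeddings of topological groups $H\hookrightarrow\Iso_L(B)\hookrightarrow\Iso_L(\bG_p)$.
  The image of $H$ is closed, being a Polish subgroup of a Polish group.
\end{proof}

\end{document}
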